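\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Local Cohomology, Interpolation and\\ the Minimal Size of Resultant Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent How many polynomial conditions on the coefficients are needed to
express that $s>n$ forms of degree $d\geq 2$ in $n\geq 2$ variables have a
common projective zero? In characteristic zero we determine this number up to
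an absolute constant factor, for all $s,n,d$. Its order is the total number
$N$ of coefficients, even for $s=n+1$, when the locus has codimension two. It
is asymptotic to $N$ when $s-n$ and $n+d$ tend to infinity. The main step
shows that, for $d\geq 3$ and $n\to\infty$, resultant varieties asymptotically
attain Faltings' bound on cohomological dimension. We also improve the known
upper bound.
\end{abstract}

\section*{Introduction}

We begin with a classical notion of elimination theory, see \cite{vdW}.

\begin{introdef}
Let $W$ be the space of forms of degree $d$ in $n$ variables. The
\emph{resultant variety} $X=X_{s,n,d}\subseteq W^s$ consists of the $s$-tuples
of forms with a common zero in $\mathbb P^{n-1}$. A \emph{resultant system} is
a finite set of polynomials on $W^s$ whose zero set is $X$. The least size of
a resultant system is the \emph{arithmetic rank} $\ara(X)$. We write
$$D=\dim W=\binom{n+d-1}{d},\qquad N=sD,\qquad b=s-n+1.$$
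For $s\geq n$ the variety $X$ is irreducible of codimension $b$ in
$\mathbb A^N$.
\end{introdef}

For $s=n$ the resultant alone defines $X$. For $d=1$, Bruns and Schw\"anzl
\cite{BS} proved that $\ara(X)=N-n^2+1$. Lyubeznik \cite{Ly2} studied the
minimal size of a resultant system for polynomials in one variable, and
generators of the ideal of $X$ for $n=2$ are given in \cite{CMSS}. For
arbitrary $n$, Do\u gan, Tsigaridas and Zafeirakopoulos \cite{DTZ} ask for the
smallest size of a resultant system, and they prove that $N-n^2+1$ polynomials
suffice. This is far from the obvious lower bound $b$. For $n+1$ quadrics, for
example, the two bounds are $2$ and about $n^3/2$. We show that the upper
bound always has the right order of magnitude.

Section 1 collects what we need about local cohomology and interpolation.
Section 2 bounds the cohomological dimension $\cd(X)$, which is at most
$\ara(X)$, from below by means of a single system with many common zeros.
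Section 3 constructs three families of such systems, and deduces the following
result.

\begin{introthm}\label{T1}
There is an absolute constant $C$ such that the following hold for all
$s>n\geq 2$ and $d\geq 2$.
\begin{enumerate}
\item[\rm i)] $\cd(X)\geq (s-n)(D-n)+1$.
\item[\rm ii)] If $d\geq 3$, then
$\displaystyle \cd(X)\geq\Bigl(1-\frac1b-Cn^{-1/6}\Bigr)N$.
\item[\rm iii)] If $d=2$, then
$\displaystyle \cd(X)\geq\Bigl(\frac{(b-1)b^2}{(b+1)^3}-Cn^{-1/2}\Bigr)N$.
\end{enumerate}
\end{introthm}

By a theorem of Faltings \cite{Fa}, $\cd(X)\leq(1-1/b)N+1$. Hence ii) gives
$\cd(X)=(1-1/b+o(1))N$ as $n\to\infty$, uniformly in $s>n$ and $d\geq 3$.

The idea that a union of transversal smooth branches has large cohomological
dimension is due to Lyubeznik \cite{Ly1}, and part i) is a short application
of it. It uses common zeros that impose independent conditions on $W$, and
there can be no more than $D$ of those. For $s=n+1$ this loses a factor of
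order $n$. The new point in ii) is to produce about $N/b$ common zeros whose
branches are still transversal. We arrange that different zeros detect the
perturbations of different forms.

In Section 4 we construct equations for $X$ and reach our main result.

\begin{introthm}\label{T2}
There is an absolute constant $c>0$ such that, for all $s>n\geq 2$ and
$d\geq 2$,
$$cN\;\leq\;\ara(X_{s,n,d})\;\leq\;(s-1)D-(n-1)^2+1.$$
Moreover, $\ara(X_{s,n,d})/N\to 1$ whenever $s-n\to\infty$ and
$n+d\to\infty$.
\end{introthm}

The upper bound is smaller than that of \cite{DTZ} by $D-2n+1$, which is
positive unless $n=d=2$. Our equations, unlike theirs, need not be resultants
of linear combinations of the given forms. The lower bounds hold also for
quantifier-free formulas and for algebraic decision trees with tests of
arbitrary degree (Corollary \ref{trees}).

We do not obtain an exact formula for $\ara(X)$. In particular, for fixed $b$,
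$d\geq 3$ and $n\to\infty$, our bounds differ by the factor $b/(b-1)+o(1)$.

The ground field $k$ is algebraically closed of characteristic zero. The
assumption on the characteristic is needed only for the lower bounds. We
always assume $s>n\geq 2$ and $d\geq 2$, and we put $e=n-1$, so that $s=e+b$.
By dehomogenizing, we identify $W$ with the space of polynomials of degree
$\leq d$ on $\mathbb A^e$. For $\alpha\in\mathbb N^m$ we write
$|\alpha|=\sum\alpha_j$. All implied constants are absolute.

\section{Background material}

The pairs consisting of a system and one of its common zeros form a vector
bundle over $\mathbb P^e$, of total dimension $N-b$. Its image in $W^s$ is
$X$, and some fibres over $X$ are finite. So $X$ is closed and irreducible of
codimension $b$. The formation of this image commutes with base change.

For an ideal $J$ of a Noetherian ring $A$, let $\cd(J)$ be the largest $i$
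with $H^i_J(A)\neq 0$. It depends only on the radical of $J$, and it is at
most the number of generators of $J$. For every homomorphism $A\to A'$ of
Noetherian rings,
\begin{equation}\label{base}
\cd(JA')\leq\cd(J).
\end{equation}
For these facts, flat base change and the Mayer--Vietoris sequence we refer to
\cite{ILL}. We put $\cd(X)=\cd(I)$, where $I$ is the ideal of $X$ in the
coordinate ring $S$ of $W^s$. Thus $\cd(X)\leq\ara(X)$.

\begin{theorem}[Faltings \cite{Fa}]
Let $A$ be a regular local ring of dimension $N$ containing a field, and let
$J$ be a prime ideal of height $b>0$. Then
$\cd(J)\leq N-\lfloor (N-1)/b\rfloor$.
\end{theorem}

Since $I$ is homogeneous, this applies to $X$ by localization at the origin.
We use it only to see that Theorem \ref{T1}, ii) is asymptotically sharp.

\begin{definition}
A finite subset $\Pi$ of an affine space is \emph{$\ell$-independent} if every
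function on $\Pi$ is the restriction of a polynomial of degree $\leq\ell$.
\end{definition}

For $\alpha\in\mathbb N^m$, the Newton polynomial
$\binom{x}{\alpha}=\prod_j\binom{x_j}{\alpha_j}$ has degree $|\alpha|$. It
takes the value $1$ at $\alpha$, and it vanishes at every other
$\alpha'\in\mathbb N^m$ with $|\alpha'|\leq|\alpha|$. By triangularity,
\begin{equation}\label{newton}
\{\alpha\in\mathbb N^m:\ |\alpha|\leq\ell\}\quad\text{is $\ell$-independent.}
\end{equation}

\begin{lemma}\label{cut}
Let $\Pi\subset\mathbb A^\kappa$ be $(d-1)$-independent, and let $V$ be the
space of polynomials of degree $\leq d$ vanishing on $\Pi$. Then $\Pi$ is the
zero set of $V$. Moreover, $\kappa$ general elements of $V$ have invertible
Jacobian matrix at every point of $\Pi$, and their forms of degree $d$ have no
nontrivial common zero.
\end{lemma}

\begin{proof}
For $\pi\in\Pi$ choose $Q_\pi(w)$ of degree $\leq d-1$, equal to $1$ at $\pi$
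and to $0$ on the rest of $\Pi$. The polynomials $1-\sum_\pi Q_\pi$ and
$(w_i-\pi_i)Q_\pi$ belong to $V$ and have zero set $\Pi$. The remaining
assertions are finitely many open conditions on $V^\kappa$, so it is enough to
satisfy each of them separately. For the Jacobian at $\pi$ take
$(w_i-\pi_i)Q_\pi$, $1\leq i\leq\kappa$. For the forms of degree $d$ take
$w_i^d-\sum_\pi\pi_i^dQ_\pi$, $1\leq i\leq\kappa$.
\end{proof}

\section{Lower bounds from systems with many common zeros}

The first lemma is a variant of the computation in \cite{Ly1}, which concerns
disjoint sets of variables. We include its proof.

\begin{lemma}\label{private}
Let $\Lambda_1,\ldots,\Lambda_m$ be subsets of $\{1,\ldots,M\}$, each
containing an element that lies in none of the others. Let $\Lambda$ be their
union. In $k[[y_1,\ldots,y_M]]$ put $\mathfrak p_i=(y_l: l\in\Lambda_i)$ and
$J=\bigcap_i\mathfrak p_i$. Then $\cd(J)\geq|\Lambda|-m+1$.
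\end{lemma}

\begin{proof}
A nonzero graded module remains nonzero after localizing at the origin and
tensoring with the completion. So we may work in the $\mathbb Z^M$-graded ring
$A=k[y_1,\ldots,y_M]$. Let $u\in\mathbb Z^M$ have entries $-1$ on $\Lambda$
and $0$ elsewhere. We prove by induction on $m$ that
$H_J^{|\Lambda|-m+1}(A)_u\neq 0$. This is clear for $m=1$.

For $m\geq 2$ let $J'=\bigcap_{i<m}\mathfrak p_i$. For each of $J'$ and
$\mathfrak p_m$, some variable indexed by $\Lambda$ does not occur in the
generators. Their local cohomology therefore vanishes in degree $u$, and the
Mayer--Vietoris sequence gives
$$H^q_J(A)_u\cong H^{q+1}_{J'+\mathfrak p_m}(A)_u\quad\text{for all }q.$$
Now $J'+\mathfrak p_m=\bigcap_{i<m}(\mathfrak p_i+\mathfrak p_m)$. The $m-1$
sets $\Lambda_i\cup\Lambda_m$ satisfy the hypothesis and have union $\Lambda$,
so the induction applies.
\end{proof}

\begin{definition}\label{config}
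A \emph{configuration} consists of $F=(F_1,\ldots,F_e)\in W^e$,
$G=(G_1,\ldots,G_b)\in W^b$, a nonempty finite set $Z\subset\mathbb A^e$ and a
linear subspace $E\subseteq W^e\times W^b$, such that:
\begin{enumerate}
\item[a)] the forms of degree $d$ of $F_1,\ldots,F_e$ have no nontrivial
common zero;
\item[b)] $F$ and $G$ vanish on $Z$, and the Jacobian matrix of $F$ is
invertible at each point of $Z$;
\item[c)] $Z$ is the zero set in $\mathbb A^e$ of some polynomials of degree
$\leq d$.
\end{enumerate}
\end{definition}

Given a configuration, let $A$ be the completed local ring of $E$ at $0$, and
let $(\delta F,\delta G)$ be the tautological $A$-point of $E$. By Hensel's
lemma, each $p\in Z$ lifts to a unique zero $\tilde p\in A^e$ of $F+\delta F$.
Define elements of the maximal ideal of $A$ by
$$y_{p,a}=(G_a+\delta G_a)(\tilde p),\qquad p\in Z,\quad 1\leq a\leq b.$$
If $dG_a(p)=\sum_i\theta_i\,dF_i(p)$, then the linear term of $y_{p,a}$ is
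\begin{equation}\label{linear}
\delta G_a(p)-\sum_i\theta_i\,\delta F_i(p).
\end{equation}

\begin{prop}\label{criterion}
Suppose that the list $(y_{p,a})$ has $\lambda$ distinct members, that these
have linearly independent linear terms, and that each $y_{p,1}$ occurs only
once in the list. Then
$$\cd(X)\geq\lambda-|Z|+1.$$
In particular, if the linear terms of all $b|Z|$ elements $y_{p,a}$ are
independent, then $\cd(X)\geq(b-1)|Z|+1$.
\end{prop}

\begin{proof}
By a), the zero set $\Gamma$ of $F$ in $\mathbb P^e$ misses the hyperplane at
infinity, so it is finite. By c), there is $H\in W$ vanishing on $Z$ and at no
other point of $\Gamma$. Replace $G_1$ by $G_1+\varepsilon H$, with
$\varepsilon\in k$. This changes only the $y_{p,1}$, to which it adds
$\varepsilon H(\tilde p)$. For all but finitely many $\varepsilon$, the
$\lambda$ linear terms remain independent and the new $G_1$ has no zero in
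$\Gamma\setminus Z$. We may thus assume that $Z$ is the whole zero set of
$(F,G)$ in $\mathbb P^e$.

The system $(F+\delta F,G+\delta G)$ defines a homomorphism $S\to A$ and a
closed subscheme $\mathcal Z\subset\mathbb P^e_A$. The image of $\mathcal Z$
in $\Spec A$ is the zero set of $IA$. Since $\mathcal Z$ is proper with finite
closed fibre, it is finite over $A$. Since $A$ is complete, $\mathcal Z$ is a
disjoint union of local schemes indexed by $Z$. The ring of the one at $p$ is
$$A[[x-p]]/(F+\delta F,\,G+\delta G)\cong A/(y_{p,1},\ldots,y_{p,b}).$$
Hence $IA$ has the same radical as $\bigcap_{p\in Z}(y_{p,1},\ldots,y_{p,b})$.
The $\lambda$ distinct elements $y_{p,a}$ form part of a regular system of
parameters of the power series ring $A$. The result follows from Lemma
\ref{private} and \eqref{base}.
\end{proof}

\section{Examples of systems with many independent common zeros}

Throughout this section $P(x)=x(x-1)\cdots(x-d+1)$.

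\medskip
\noindent{\bf A single grid.} Take $F_i=P(x_i)$, $G=0$, $E=\{0\}\times W^b$
and
$$Z=\{\alpha\in\{0,\ldots,d-1\}^e:\ 1\leq|\alpha|\leq d\}.$$
The set $Z$ is defined by $F$ and $\prod_{l=1}^d(x_1+\cdots+x_e-l)$. It is
obtained from $\{\alpha\in\mathbb N^e:|\alpha|\leq d\}$ by deleting the origin
and the $e$ points with a coordinate equal to $d$, so $|Z|=D-n$. Here
$y_{p,a}=\delta G_a(p)$, and these linear forms are independent by
\eqref{newton}. Proposition \ref{criterion} gives
\begin{equation}\label{first}
\cd(X)\geq(s-n)(D-n)+1.
\end{equation}

In the next two constructions the variables are split as
$(w,x)\in\mathbb A^\kappa\times\mathbb A^m$, with $\kappa+m=e$. We write
$F=(F',f_1,\ldots,f_m)$, where $F'$ consists of $\kappa$ polynomials in $w$
and $f_j=P(x_j)$. The polynomials $F'$ are never perturbed. The value of $w$
at a common zero selects the forms whose perturbations that zero detects.

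\medskip
\noindent{\bf Forms of small degree.}

\begin{prop}\label{small}
Let $\kappa,m,r,K$ be positive integers with
$$\kappa+m=e,\qquad r\leq b,\qquad Kr\leq m,\qquad
d<K\leq\binom{\kappa+d-1}{d-1}.$$
Then
$$\cd(X)\geq\bigl((r-1)(K-d)+b-r\bigr)\binom md.$$
\end{prop}

\begin{proof}
Choose distinct $\pi_1,\ldots,\pi_K\in\mathbb N^\kappa$ with
$|\pi_i|\leq d-1$. By \eqref{newton} there are polynomials $Q_i(w)$ of degree
$\leq d-1$ with $Q_i(\pi_i)=1$ and $Q_i(\pi_{i'})=0$ for $i'\neq i$. Choose
disjoint $r$-element subsets $J_i=\{j(i,1),\ldots,j(i,r)\}$ of
$\{1,\ldots,m\}$, for $1\leq i\leq K$. Put $F'=(P(w_1),\ldots,P(w_\kappa))$
and
$$G_a=\sum_{i=1}^KQ_i(w)\,x_{j(i,a)}\quad(a\leq r),\qquad G_a=0\quad(a>r).$$
Let $\mathcal A=\{\alpha\in\{0,1\}^m:|\alpha|=d\}$, and let
$$Z=\{(\pi_i,\alpha):\ \alpha\in\mathcal A,\ \alpha_j=0\text{ for all }
j\in J_i\}.$$
Each $\alpha\in\mathcal A$ occurs in at least $K-d>0$ points of $Z$, because
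its support meets at most $d$ of the $J_i$. The set $Z$ is defined by the
equations of $\{\pi_1,\ldots,\pi_K\}$ given by Lemma \ref{cut}, together with
the $x_j^2-x_j$, the polynomial $\sum x_j-d$ and the $G_a$. So the conditions
of Definition \ref{config} hold.

Define $E$ as follows: $\delta F'=0$ and $\delta G_a=0$ for $a\leq r$, while
the $\delta f_j$ and the $\delta G_a$ with $a>r$ are arbitrary polynomials of
degree $\leq d$ in $x$ alone. The lift of $p=(\pi_i,\alpha)$ is then
$(\pi_i,\tilde\alpha)$, where $\tilde\alpha$ does not depend on $i$. We have
$$y_{p,a}=\tilde\alpha_{j(i,a)}\quad(a\leq r),\qquad
y_{p,a}=\delta G_a(\tilde\alpha)\quad(a>r),$$
with linear terms $-\delta f_{j(i,a)}(\alpha)/P'(0)$ and $\delta G_a(\alpha)$
respectively. The elements of the second kind depend only on $(\alpha,a)$.

The set $\mathcal A$ is $d$-independent, and the map $(i,a)\mapsto j(i,a)$ is
injective. Hence Proposition \ref{criterion} applies with
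$\lambda=r|Z|+(b-r)|\mathcal A|$. It gives
$\cd(X)\geq(r-1)|Z|+(b-r)|\mathcal A|$, and $|Z|\geq(K-d)|\mathcal A|$.
\end{proof}

\noindent{\bf Forms of large degree.} When $d$ is large, the polynomials that
do not involve $w$ form a negligible part of $W$. We now allow the
perturbations to depend on all the variables.

\begin{prop}\label{large}
Assume that $d\geq 12$, and let $\kappa$ be an integer with
$4\sqrt n+1\leq\kappa<e$. Then
$$\cd(X)\geq\Bigl(1-\frac1b\Bigr)\Bigl(1-\frac1\kappa\Bigr)
\Bigl(1-\frac{6\kappa}{n}-\frac{e}{\kappa d}-\frac{16}{e}\Bigr)(s-\kappa)D.$$
\end{prop}

\begin{proof}
Put $m=e-\kappa$, $L=\lfloor d/6\rfloor\geq 2$ and $\tau=\lceil d/2\rceil$.
Put also
$$M_\ell=\binom{\kappa-1+\ell}{\ell},\qquad
K_\ell=\Bigl\lfloor\frac{(m+b)M_\ell}{b}\Bigr\rfloor.$$
Thus $M_\ell$ is the dimension of the space of polynomials of degree
$\leq\ell$ on a hyperplane of $\mathbb A^\kappa$. It is also the number of
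$\beta\in\mathbb N^\kappa$ with $|\beta|=\ell$.

\medskip
\emph{Step $1$. The values of $w$.} We have
$$\frac{M_{2L}}{M_L}\geq\Bigl(1+\frac{\kappa-1}{2L}\Bigr)^L\geq
\binom L2\frac{(\kappa-1)^2}{4L^2}\geq\frac{(\kappa-1)^2}{16}\geq n.$$
So $K_\ell\leq nM_L\leq M_{2L}$ for $1\leq\ell\leq L$. For each such $\ell$,
let $\Pi_\ell$ consist of $K_\ell$ general points of the hyperplane
$w_1=\ell$. Then $\Pi_\ell$ is $2L$-independent, and each of its subsets with
at most $M_\ell$ elements is $\ell$-independent.

Let $\Pi=\Pi_1\cup\cdots\cup\Pi_L$. Multiplying by equations of the other
$L-1$ hyperplanes, we find for each $\pi\in\Pi$ a polynomial $Q_\pi(w)$ of
degree at most $3L-1\leq d-\tau$, equal to $1$ at $\pi$ and to $0$ on the rest
of $\Pi$. In particular $\Pi$ is $(d-1)$-independent. Let $F'$ consist of
$\kappa$ general polynomials of degree $\leq d$ vanishing on $\Pi$, as in
Lemma \ref{cut}.

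\medskip
\emph{Step $2$. The configuration.} Regard the $m+b$ symbols
$f_1,\ldots,f_m,G_1,\ldots,G_b$ as labels. For each $\ell$, write this list
$M_\ell$ times in succession and cut off $K_\ell$ consecutive blocks of length
$b$. Assign one block $S_\pi$ to each $\pi\in\Pi_\ell$. Then $S_\pi$ consists
of $b$ distinct labels, and each label is assigned to at most $M_\ell$ points
of $\Pi_\ell$. Enumerate $S_\pi$ as $\sigma(\pi,1),\ldots,\sigma(\pi,b)$, so
that $\sigma(\pi,a)=G_a$ whenever $G_a\in S_\pi$. For every other $a$, the
label $\sigma(\pi,a)$ is one of the $f_j$.

Let $v(x)=x(x-1)\cdots(x-\tau+1)$. For a constant $\gamma\neq 0$, to be chosen
in Step 3, define
$$G_a=\gamma\sum_{(\pi,j):\ \sigma(\pi,a)=f_j}Q_\pi(w)\,v(x_j)\in W,$$
$$Z=\{(\pi,\alpha):\ 1\leq\ell\leq L,\ \pi\in\Pi_\ell,\
\alpha\in\{0,\ldots,\tau-1\}^m,\ \ell+|\alpha|\leq d\}.$$
The set $Z$ is defined by the equations of $\Pi$, the $v(x_j)$ and
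$\prod_{l=1}^d(w_1+x_1+\cdots+x_m-l)$. Let $E$ be the subspace $\delta F'=0$.
These data form a configuration.

\medskip
\emph{Step $3$. Independence of the linear terms.} For a label $\sigma$, let
$Z_\sigma$ be the set of $(\pi,\alpha)\in Z$ with $\sigma\in S_\pi$. We claim
that $Z_\sigma$ is $d$-independent.

For $\ell\geq 0$, let $\Pi_{\sigma,\ell}$ be the set of $\pi\in\Pi$ with
$\sigma\in S_\pi$ and first coordinate at most $\ell$. This set is
$\ell$-independent, by the classical induction of Berzolari and Radon. Namely,
one first interpolates at its points on the hyperplane $w_1=\ell$, of which
there are at most $M_\ell$. One then corrects the values on
$\Pi_{\sigma,\ell-1}$ by adding $w_1-\ell$ times a polynomial of degree
$\leq\ell-1$.

Given $p=(\pi,\alpha)\in Z_\sigma$, choose $R(w)$ of degree $\leq d-|\alpha|$,
equal to $1$ at $\pi$ and to $0$ on the rest of $\Pi_{\sigma,d-|\alpha|}$. The
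polynomial $R(w)\binom x\alpha$ has degree $\leq d$ and equals $1$ at $p$. It
vanishes at every other $(\pi',\alpha')\in Z_\sigma$ with
$|\alpha'|\leq|\alpha|$. The claim follows by triangularity.

All the $v(x_j)$ vanish on $Z$. So, by \eqref{linear}, the linear term of
$y_{p,a}$ at $p=(\pi,\alpha)$ is
$$\begin{cases}
\delta G_a(p)&\text{if }\sigma(\pi,a)=G_a,\\[4pt]
\delta G_a(p)-\gamma\,\dfrac{v'(\alpha_j)}{P'(\alpha_j)}\,\delta f_j(p)
&\text{if }\sigma(\pi,a)=f_j.
\end{cases}$$
Divide the forms of the second kind by $\gamma$, and then set $1/\gamma=0$. Up
to nonzero scalars, we obtain the forms $\delta\sigma(p)$, where $\sigma$ runs
over the labels and $p\in Z_\sigma$. These are independent by the claim.
Therefore the original $b|Z|$ linear terms are independent for general
$\gamma$, and Proposition \ref{criterion} gives $\cd(X)\geq(b-1)|Z|$.

\medskip
\emph{Step $4$. The size of $Z$.} Since $M_\ell\geq\kappa$ for $\ell\geq 1$,
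and $m+b=s-\kappa$, we have $bK_\ell\geq(1-1/\kappa)(s-\kappa)M_\ell$. Thus
$$b|Z|\geq\Bigl(1-\frac1\kappa\Bigr)(s-\kappa)D',$$
where $D'$ counts the $(\beta,\alpha)\in\mathbb N^\kappa\times\mathbb N^m$
with $|\beta|+|\alpha|\leq d$, $1\leq|\beta|\leq L$ and all $\alpha_j<\tau$.

Choose $(\beta,\alpha)$ uniformly among the $D$ points of $\mathbb N^e$ with
coordinate sum at most $d$. These correspond to the monomials of degree $d$ in
$n$ variables, so each coordinate has mean $d/n$. As $L+1>d/6$, Markov's
inequality gives $\Pr(|\beta|>L)\leq 6\kappa/n$. Next,
$$\Pr(\beta=0)=\prod_{i=m+1}^{e}\frac{i}{i+d}\leq
\Bigl(1+\frac de\Bigr)^{-\kappa}\leq\frac{e}{\kappa d}.$$
Finally $\binom\tau2\geq d^2/16$, so for each $j$
$$\Pr(\alpha_j\geq\tau)=\prod_{i=d-\tau+1}^{d}\frac{i}{i+e}\leq
\Bigl(1+\frac ed\Bigr)^{-\tau}\leq\frac{16}{e^2}.$$
Hence $D'/D\geq 1-6\kappa/n-e/(\kappa d)-16/e$, as required.
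\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part i) is \eqref{first}. In ii) and iii) we may assume that $n$ exceeds any
fixed bound, by enlarging $C$.

Suppose first that $d>n^{1/3}$. Apply Proposition \ref{large} with
$\kappa=\lceil n^{5/6}\rceil$. Each of $1/\kappa$, $\kappa/n$, $e/(\kappa d)$,
$1/e$ and $\kappa/s$ is $O(n^{-1/6})$, so ii) holds in this range.

In the remaining cases we apply Proposition \ref{small} with
$r=\min(b,\lceil\sqrt n\,\rceil)$. Note that
\begin{equation}\label{ratio}
\frac1D\binom md=\prod_{i=0}^{d-1}\Bigl(1-\frac{\kappa+d}{e+d-i}\Bigr)\geq
\Bigl(1-\frac{\kappa+d}{n}\Bigr)^d.
\end{equation}

If $3\leq d\leq n^{1/3}$, take $\kappa=\lceil 2\sqrt n\,\rceil$ and
$K=\lfloor m/r\rfloor$. For large $n$,
$$d<K\leq n\leq\binom{\kappa+2}2\leq\binom{\kappa+d-1}{d-1}.$$
Since $1/r\leq 1/b+n^{-1/2}$, we get
$$(r-1)(K-d)+b-r\geq\Bigl(1-\frac1r\Bigr)m+b-r(d+2)\geq
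\Bigl(1-\frac1b\Bigr)s-O(d\sqrt n).$$
The right side of \eqref{ratio} is $1-O(d/\sqrt n)$. As $s>n$ and
$d/\sqrt n\leq n^{-1/6}$, this completes the proof of ii).

If $d=2$, take $K=\kappa=\lfloor e/(r+1)\rfloor$. Then $Kr\leq m$, and $K>2$
for large $n$. We have
$$(r-1)(K-2)+b-r\geq\frac{r-1}{r+1}\,s-4r,\qquad
\frac1D\binom m2\geq\Bigl(\frac r{r+1}\Bigr)^2-\frac4n.$$
Thus $\cd(X)\geq(\psi(r)-O(n^{-1/2}))N$, where $\psi(r)=(r-1)r^2/(r+1)^3$. If
$r=b$, this is iii). Otherwise $r\geq\sqrt n$, and
$\psi(r)\geq 1-4/r\geq\psi(b)-4n^{-1/2}$.
\end{proof}

\section{The arithmetic rank of resultant varieties}

We now turn to equations. As in Eisenbud--Evans \cite{EE}, we fibre the
ambient space and let each new equation lower a dimension in the base. Each
equation is a sum of powers of functions attached to separate pieces, a device
also used in \cite{BS} and \cite{BV}.

\begin{theorem}\label{upper}
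In any characteristic, $\ara(X)\leq(s-1)D-(n-1)^2+1$.
\end{theorem}

We first fix some notation. Write $W^s=T\times W$, where
$T=W^{s-1}=\Hom(k^{s-1},W)$. Let $T^\circ\subseteq T$ be the open set of
systems with finitely many common zeros in $\mathbb P^e$, possibly none. A
system in $T^\circ$ has rank at least $e$. Every hypersurface meets every
projective curve, so
\begin{equation}\label{outside}
(T\setminus T^\circ)\times W\subseteq X.
\end{equation}
For $t\in T$ of rank $\rho$, put
$$\langle t\rangle=\{t'\in T:\ \im t'\subseteq\im t,\ \ker t'\supseteq\ker t\}
=\{t+tut:\ u\in\Hom(W,k^{s-1})\}.$$
This is a linear space of dimension $\rho^2$. Call a closed set $B\subseteq T$
\emph{saturated} if $\langle t\rangle\subseteq B$ for all $t\in B$. Finite
unions and intersections of saturated sets are saturated. So is each
irreducible component $B_i$ of a saturated set $B$: the image of
$B_i\times\Hom(W,k^{s-1})$ under $(t,u)\mapsto t+tut$ is irreducible, and it
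lies between $B_i$ and $B$.

\begin{lemma}\label{step}
For every nonempty saturated set $B$ there are $\Phi\in I$ and a saturated set
$B'$ with $\dim B'<\dim B$, such that every zero of $\Phi$ in $B\times W$ lies
in $X\cup(B'\times W)$.
\end{lemma}

\begin{proof}
By \eqref{outside} we may discard the components of $B$ that miss $T^\circ$.
If none remains, take $\Phi=0$ and $B'=\varnothing$. Otherwise let
$B_1,\ldots,B_q$ be the remaining components. Fix $i$, and let $\rho\geq 1$ be
the generic rank on $B_i$.

The map $t\mapsto(\im t,\ker t)$ makes the set of matrices of rank $\rho$ a
locally trivial bundle, with fibre $\mathrm{GL}_\rho$, over a product of two
Grassmannians. The $\rho\times\rho$ minors of $t$ are homogeneous coordinates
on this product. By saturation, the rank $\rho$ part of $B_i$ is the inverse
image of a closed irreducible subvariety $Y$. For $j\neq i$, the rank $\rho$
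part of $B_i\cap B_j$ is the inverse image of a proper closed subset
$Y_j\subset Y$.

The zero scheme of $t$ in $\mathbb P^e$ depends only on $\im t$, so these
schemes form a projective family over $Y$. By generic flatness there is a
dense open set $Y^\circ\subseteq Y\setminus\bigcup_jY_j$ over which the family
is finite and flat. After shrinking $Y^\circ$, some linear form $x_0$ vanishes
nowhere on the family. The norm of $g/x_0^d$ is then a regular function $\nu$
of $(y,g)\in Y^\circ\times W$. It vanishes exactly when $g$ has a zero on the
fibre over $y$. (For the empty family, $\nu=1$.)

Choose a form $\varphi_i$ of positive degree in the minors that vanishes on
$Y\setminus Y^\circ$ but not on all of $Y$. For large $M$, the function
$\Phi_i=\varphi_i^M\nu$ extends to a regular function on $B_i\times W$ whose
zero set is
$$\bigl(X\cap(B_i\times W)\bigr)\cup(B_i'\times W),\qquad
\text{where }B_i'=\{t\in B_i:\varphi_i(t)=0\}.$$
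The set $B_i'$ is a proper saturated subset of $B_i$. It contains all points
of $B_i$ of rank $<\rho$, and it contains $B_i\cap B_j$ for $j\neq i$.

Thus $\Phi_i$ vanishes on the intersection of $B_i\times W$ with
$X\cup\bigcup_{j\neq i}(B_j\times W)$. By the Nullstellensatz, some power of
$\Phi_i$ is the restriction of a polynomial $\tilde\Phi_i$ vanishing on the
latter set. Take $\Phi=\sum_i\tilde\Phi_i$ and $B'=\bigcup_iB_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Start with $B=T$ and apply Lemma \ref{step} repeatedly. After at most
$(s-1)D-e^2+1$ steps we have that many elements of $I$, whose common zeros lie
in $X\cup(B\times W)$ for a saturated set $B$ of dimension $<e^2$. Such a set
contains no matrix of rank $\geq e$, so it misses $T^\circ$. By
\eqref{outside}, our polynomials define $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound is Theorem \ref{upper}. For the lower bound, observe that
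$1-1/b\geq 1/2$ and $\psi(b)\geq 4/27$ for all $b\geq 2$. By Theorem \ref{T1},
ii) and iii), there is an absolute constant $n_0$ such that $\cd(X)\geq N/9$
whenever $n\geq n_0$. For $n<n_0$ we use part i). Since $(s-n)/s\geq 1/(n+1)$
and $D\geq n(n+1)/2\geq 3n/2$, it gives $\cd(X)\geq N/(3n_0)$. So
$\ara(X)\geq\cd(X)\geq cN$ for an absolute $c>0$.

Now take a sequence of triples $(s,n,d)$ with $s-n\to\infty$ and
$n+d\to\infty$. Passing to subsequences, it suffices to treat two cases. If
$n\to\infty$, then $\cd(X)/N\to 1$ by ii) and iii). If $n$ is bounded, then
$s$ and $D$ tend to infinity, and i) gives
$\cd(X)/N\geq(1-n/s)(1-n/D)\to 1$. As $\cd(X)\leq\ara(X)\leq N$, the proof is
complete.
\end{proof}

Allowing inequations and branching does not evade the lower bounds. An
\emph{algebraic decision tree} for $X$ is a finite binary tree whose internal
nodes test whether a polynomial in $S$ vanishes at the input, and whose leaves
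correctly declare whether the input lies in $X$. The degrees of the tests are
unrestricted.

\begin{corollary}\label{trees}
Every algebraic decision tree for $X$ has depth at least $\cd(X)\geq cN$. In
particular, every description of $X$ by a Boolean combination of polynomial
equations involves at least $\cd(X)$ distinct polynomials.
\end{corollary}

\begin{proof}
Let $h$ be the depth. The inputs reaching a given node are described by
conditions $q_1=\cdots=q_j=0$, $u\neq 0$, with $j\leq h$. Attach to this node
the \v Cech complex $\mathcal C$ of $S_u$ on $q_1,\ldots,q_j$, which lies in
degrees $0,\ldots,j$. Let $\mathcal C_I$ be the \v Cech complex of $S$ on
generators of $I$. We show, starting from the leaves, that
$H^i(\mathcal C_I\otimes\mathcal C)=0$ for $i>h$.

At an accepting leaf, $IS_u$ lies in the radical of $(q_1,\ldots,q_j)S_u$, so
$\mathcal C_I\otimes\mathcal C$ has the same cohomology as $\mathcal C$. At a
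rejecting leaf, $I$ and the $q_l$ generate the unit ideal of $S_u$, so
$\mathcal C_I\otimes\mathcal C$ is acyclic. At a node testing $q$, the child
$q\neq 0$ has complex $\mathcal C_q$. The complex $\mathcal C'$ of the other
child fits into an exact sequence
$$0\to\mathcal C_q[-1]\to\mathcal C'\to\mathcal C\to 0.$$
So the vanishing passes from the children to the node. At the root it says
that $H^i_I(S)=0$ for $i>h$. Finally, a Boolean combination involving $h$
polynomials gives a tree of depth $h$.
\end{proof}

\end{document}
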